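\documentclass[prd,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Probing infrared quantum-gravity effects with atoms in orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atom interferometry constrains the Planck-scale correction $\xi_1 m p/(2M_P)$ to the energy of a slow atom at the level $|\xi_1|\sim 1$, and the value $\xi_1\simeq 1.2$ has been proposed as the origin of the discrepancy between the caesium and rubidium determinations of the fine-structure constant. We show that, if atoms keep this correction when bound in a solid, it produces measurable changes in the free fall and the spin of an orbiting body. In the terrestrial frame used in the cold-atom analyses, the MICROSCOPE result gives $-0.019<\xi_1<0.033$ at 95\% confidence. This is about fifty times tighter than the best previous limit, and it excludes the proposed explanation. The Gravity Probe~B gyroscopes confirm the exclusion independently. They also give $|\xi_1|<0.32$ if the preferred frame is that of the cosmic microwave background.
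\end{abstract}

\maketitle

\section{Introduction}

Few laboratory measurements are sensitive to effects suppressed by the Planck scale $M_P\simeq1.221\cdot10^{19}$~GeV. One such case was identified by Amelino-Camelia {\it et al.}~\cite{prl2009} and developed by Mercati {\it et al.}~\cite{slow}. Motivated in part by a model inspired by loop quantum gravity~\cite{alfaro}, they studied the nonrelativistic dispersion relation\footnote{We set $c=1$ in formulas and restore ordinary units in numerical values. Errors are $1\sigma$ and limits are at 95\% confidence.}
\begin{equation}
E\simeq m+\frac{p^2}{2m}+\frac{1}{2M_P}\left(\xi_1\,m\,p+\xi_2\,p^2\right).
\label{mdr}
\end{equation}
From the recoil of caesium atoms they obtained $\xi_1=-1.8\pm2.1$, that is $-6.0<\xi_1<2.4$.

The best results to date are those of Amelino-Camelia, Fabiano, Frattulillo and Mercati~\cite{iruv}. They interpret the linear term as ``soft IR/UV mixing'' with length scale $\ell=\xi_1L_P/2$, where $L_P$ is the Planck length. In our notation they find
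\begin{equation}
\xi_1=1.20\pm0.24\qquad\text{and}\qquad\xi_1=-0.32\pm0.80 .
\label{previous}
\end{equation}
The first value reconciles the caesium measurement of the fine-structure constant $\alpha$~\cite{parker} with the rubidium measurement~\cite{morel} and the electron $g-2$. The second comes from comparing the free fall of $^{85}$Rb and $^{87}$Rb~\cite{asenbaum}. Hydrogen spectroscopy reaches only $|\xi_1|\sim10^6$ in the global fit of Lemos {\it et al.}~\cite{lemos}, who also explain why an earlier and much stronger hydrogen limit~\cite{pu} is not realistic.

We here apply the same dispersion relation to the atoms of a solid in orbit. The idea that a modified kinetic energy spoils the universality of free fall is not new (see, {\it e.g.}, Ref.~\cite{tasson}). The closest earlier work is that of Wagner, Var\~ao, Lobo and Bezerra~\cite{wagner}. They used free-fall tests to set order-of-magnitude limits on terms of this type, including the linear one, for which they stopped short of Planck-scale sensitivity. Hohmann, Pfeifer and Wagner~\cite{hohmann} used MICROSCOPE to constrain the $\kappa$-Poincar\'e dispersion relation.

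Those studies describe a test mass in terms of elementary constituents. We take the carriers of the effect to be atoms, as the cold-atom bounds do. We derive the motion of the solid from the many-body Hamiltonian and compute the quantities that the experiments actually fit. We also find that the linear term makes a spinning sphere precess, which provides a second, independent test.

\section{Complementarity of free and bound atoms}\label{model}

We set $\xi_2=0$ until Sec.~\ref{limits}. The linear term in Eq.~(\ref{mdr}) is $u\,p$, where
\begin{equation}
u=\frac{\xi_1m}{2M_P}
\label{u}
\end{equation}
is a speed, equal to $1.52\cdot10^{-9}\,\xi_1$~m/s for caesium. The velocity of an atom is $\partial E/\partial\vec p=\vec p/m+u\,\vec p/p$, so at speed $V$ the relative effect is $u/V$. This favours slow atoms. A satellite is some $4\cdot10^3$ times faster than the atoms of a recoil experiment. However, its free fall has been tested some $10^5$ times more precisely than their recoil.

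Since $p$ changes under boosts, one must say in which frame Eq.~(\ref{mdr}) holds. We use nonrotating geocentric coordinates and describe the preferred frame by the rigid velocity field
\begin{equation}
\vec W(\vec x,t)=-\vec w(t)+\vec\Omega\times\vec x .
\end{equation}
Refs.~\cite{prl2009,slow,iruv} derive their bounds in the rest frames of terrestrial laboratories. The rigid frame in which all these laboratories are at rest is the {\it Earth-fixed frame}, with $\vec w=0$ and $\vec\Omega=\vec\Omega_\oplus$. We call {\it terrestrial} both this frame and the nonrotating frames that follow the geocentre or a given laboratory ($\vec\Omega=0$, $w<0.5$~km/s). Other frames are treated in Sec.~\ref{frames}.

A body made of atoms has the Hamiltonian
\begin{equation}
H=\sum_i\left[\frac{p_i^2}{2m_i}+u_i\left|\vec p_i-m_i\vec W(\vec x_i,t)\right|+m_i\Phi(\vec x_i,t)\right]+U .
\label{H}
\end{equation}
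Here $\Phi$ is the gravitational potential, and $U$ is the ordinary interatomic potential, invariant under translations and rotations. For one atom this is the model of Ref.~\cite{iruv}, including the coupling to gravity.

Our limits need two assumptions beyond that model:
\begin{enumerate}
\item[(i)] An atom keeps its kinetic term when other atoms exert forces on it.\footnote{It does not matter whether the term is assigned to the atom, the ion core or the nucleus, whose masses differ by less than $0.03\%$. A sum over constituents is also used for the bound state studied in Ref.~\cite{lemos}.}
\item[(ii)] The preferred frame extends rigidly to an altitude of about 700~km.
\end{enumerate}
We never apply Eq.~(\ref{mdr}) to a macroscopic body as a whole.

Let $M=\sum_im_i$, $\vec X=\sum_im_i\vec x_i/M$ and $\vec P=\sum_i\vec p_i$. Let $\vec n_i$ be the unit vector along $\vec p_i-m_i\vec W$. The interatomic forces cancel in the total momentum, so Hamilton's equations give\footnote{The Heisenberg equations have the same form. For $\vec\Omega\neq0$ there are ordering corrections, of relative size $\hbar\Omega/(m_iV^2)<10^{-19}$.}
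\begin{equation}
\dot{\vec X}=\frac{\vec P}{M}+\sum_i\frac{m_iu_i}{M}\,\vec n_i ,\qquad
\frac{\dot{\vec P}}{M}=\vec g+\vec\Gamma+\sum_i\frac{m_iu_i}{M}\,\vec n_i\times\vec\Omega .
\label{exact}
\end{equation}
Here $\vec g$ is the mass-averaged gravitational field, and $\vec\Gamma$ is any applied nongravitational force per unit mass.

To first order in $\xi_1$ we may average $\vec n_i$ in the unperturbed state of the solid. Define $\vec V=\vec P/M-\vec W(\vec X,t)$ and $\vec n=\vec V/V$. Then $\vec n_i$ points along $\vec V+\vec s_i$, where $\vec s_i$ is the thermal and zero-point velocity of the atom.

The average of $|\vec V+\vec s\,|$ over the directions of $\vec s$ is $V+s^2/(3V)$ for $s<V$, and $s+V^2/(3s)$ for $s>V$. We take the gradient with respect to $\vec V$ and use $2/(3y)\geq1-y^2/3$ with $y=s/V$. For any isotropic distribution this gives
\begin{equation}
\langle\vec n_i\rangle=\kappa_i\,\vec n ,\qquad 1-\frac{\sigma_i^2}{V^2}\leq\kappa_i\leq1 ,\qquad\sigma_i^2=\tfrac13\langle s_i^2\rangle .
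\label{thermal}
\end{equation}
For the materials considered below $\sigma_i<0.5$~km/s, while $V\gtrsim7$~km/s. We can therefore set $\kappa_i=1$ to better than 1\%. No further property of the solid enters: in orbit its atoms all move in nearly the same direction.

Eq.~(\ref{exact}) now reduces to
\begin{equation}
\ddot{\vec X}=\vec g+\vec\Gamma+\bar u\left(\dot{\vec n}+\vec n\times\vec\Omega\right),\qquad
\bar u=\sum_af_au_a=\frac{\xi_1\bar m}{2M_P},\qquad\bar m=\sum_af_am_a ,
\label{eom}
\end{equation}
where $f_a$ is the mass fraction of element $a$. The effect is independent of the number of atoms and is fixed by their mean mass.

\section{Probing the linear term with orbiting bodies}\label{signals}

\subsection{Free fall}

MICROSCOPE~\cite{microscope} held two concentric cylinders, of platinum alloy and titanium alloy, on the same trajectory. It measured the difference $\vec\Gamma_d=\vec\Gamma_{\rm Pt}-\vec\Gamma_{\rm Ti}$ between the electrostatic accelerations needed to do so. Apart from the gradient and inertial terms that the experiment removes, Eq.~(\ref{eom}) predicts
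\begin{equation}
\vec\Gamma_d=(\bar u_{\rm Ti}-\bar u_{\rm Pt})\left(\dot{\vec n}+\vec n\times\vec\Omega\right).
\label{Gd}
\end{equation}
We take the orbit to be circular, with radius $r$, angular frequency $\omega$ and speed $v=\omega r$. If $\hat r$ and $\hat t$ are the radial and tangential unit vectors, then $d\hat r/dt=\omega\hat t$ and $\vec g=-\omega v\,\hat r$.

The sensitive axis $\hat x=\hat r\cos\theta+\hat t\sin\theta$ turns uniformly in the orbital plane. The published E\"otv\"os parameter $\eta$ is the fitted coefficient of $\hat x\cdot\vec g$ in $\hat x\cdot\vec\Gamma_d$. With brackets now denoting time averages,
\begin{equation}
\eta=\frac{\langle(\hat x\cdot\vec\Gamma_d)(\hat x\cdot\vec g)\rangle}{\langle(\hat x\cdot\vec g)^2\rangle}
=-\frac{1}{\omega v}\left\langle\hat r\cdot\vec\Gamma_d\,(1+\cos2\theta)+\hat t\cdot\vec\Gamma_d\,\sin2\theta\right\rangle .
\label{fit}
\end{equation}
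In the two spin modes of the satellite, $2|\dot\theta|$ equals $11\omega$ and $37\omega$~\cite{microscope}. Harmonics of such high order in Eq.~(\ref{Gd}) carry high powers of $w/v$ or $\Omega/\omega$, both below $0.07$ in a terrestrial frame. The terms in $2\theta$ thus drop out.

Integration by parts gives $\langle\hat r\cdot\dot{\vec n}\rangle=-\omega\langle\hat t\cdot\vec n\rangle$. Also, $\hat r\cdot(\vec n\times\vec\Omega)=\vec n\cdot(\vec\Omega\times\hat r)$. Hence
\begin{equation}
\eta=-\xi_1\,\frac{\bar m_{\rm Pt}-\bar m_{\rm Ti}}{2M_P}\,\frac{\mathcal G}{v},\qquad
\mathcal G=\frac1v\left\langle\vec n\cdot\left(v\,\hat t-r\,\vec\Omega\times\hat r\right)\right\rangle .
\label{eta}
\end{equation}
The Planck suppression is offset in part by the factor $1/v\simeq4\cdot10^4$.

In the Earth-fixed frame the vector in parentheses is $\vec V$ itself. Let $\epsilon=\Omega_\oplus/\omega$, let $\iota$ be the inclination, and let $\varphi$ be the orbital phase measured from the node. Then
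\begin{equation}
\mathcal G=\frac{\langle V\rangle}{v}=\left\langle\sqrt{(1-\epsilon\cos\iota)^2+\epsilon^2\sin^2\iota\cos^2\varphi}\right\rangle=1.011
\end{equation}
for $\epsilon=0.069$ and $\iota=98.2^\circ$. In the nonrotating terrestrial frames, $\vec n$ lies within an angle $\arcsin(w/v)$ of $\hat t$, so $0.997<\mathcal G\leq1$. All terrestrial frames give practically the same prediction.

\subsection{Spin precession}

Consider a homogeneous sphere of isotropic material, with moment of inertia $I$ and angular velocity $\vec\omega_s=\omega_s\hat s$. Define $\vec y_i=\vec x_i-\vec X$ and $\vec q_i=\vec p_i-m_i\vec P/M$. The spin is $\vec L=\sum_i\vec y_i\times\vec q_i$. Since $\sum_i\vec q_i=0$, the anomalous velocities $u_i\vec n_i$ change it at the rate
\begin{equation}
\dot{\vec L}=\sum_iu_i\,\vec n_i\times\vec q_i .
\end{equation}
In a rotating frame the forces $m_iu_i\,\vec n_i\times\vec\Omega$ add a torque smaller by a factor of order $\Omega_\oplus/\omega_s\sim10^{-7}$, which we omit.

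Expanding $\vec n_i\simeq\vec n+[\vec q_i-(\vec n\cdot\vec q_i)\vec n]/(m_iV)$, we find
\begin{equation}
\dot{\vec L}=\vec n\times\sum_iu_i\vec q_i-\frac1V\,\vec n\times\sum_i\frac{u_i}{m_i}(\vec n\cdot\vec q_i)\,\vec q_i .
\label{torque}
\end{equation}
We insert $\vec q_i=m_i(\vec\omega_s\times\vec y_i+\vec s_i)$ and average. The first sum vanishes by homogeneity. The isotropic velocities $\vec s_i$ contribute to the second sum a vector parallel to $\vec n$, which drops out. For the rotational part, $\sum_im_iy_i^jy_i^k=\frac12I\delta^{jk}$ implies
\begin{equation}
\sum_iu_im_i(\vec\omega_s\times\vec y_i)^j(\vec\omega_s\times\vec y_i)^k=\tfrac12\bar uI\omega_s^2\left(\delta^{jk}-\hat s^j\hat s^k\right).
\end{equation}
With $\vec L=I\omega_s\hat s$ we obtain
\begin{equation}
\frac{d\hat s}{dt}=\frac{\bar u\,\omega_s}{2V}\,(\vec n\cdot\hat s)\;\vec n\times\hat s ,
\label{prec}
\end{equation}
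up to relative corrections of order $\sigma_i^2/V^2$.

This has the same angular form as the precession that Nordtvedt~\cite{nordtvedt} found for self-gravitating bodies in preferred-frame gravity. Here it arises from the kinetic energy and does not involve the coupling to gravity. The right-hand side is even in $\hat s$. Two coaxial rotors with opposite senses of rotation therefore have axes that drift in {\it opposite} directions, unlike in the general-relativistic precessions.

Gravity Probe~B (GP-B)~\cite{gpb,gpblong} flew four fused-quartz rotors, pointed at the star IM~Pegasi at declination $\delta=16.84^\circ$. Its nominal orbit was polar, with the star in the orbital plane. Let $\hat h$ be the orbit normal and $\hat z$ the Earth's axis. In the Earth-fixed frame $\vec V=v[\hat t+\epsilon(\hat z\cdot\hat t)\hat h]$. The average of $\hat t^j\hat t^k$ is half the projector onto the orbital plane, so
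\begin{equation}
\left\langle\frac{(\vec n\cdot\hat s)\,\vec n}{V}\right\rangle=\frac{1}{2v}\left[\hat s+\epsilon\,(\hat z\cdot\hat s)\,\hat h\right]+O(\epsilon^2/v).
\end{equation}
The $O(\epsilon^2)$ terms lie in the orbital plane and cause only a west--east drift. The north--south drift has magnitude
\begin{equation}
|R_{NS}|=\frac{|\bar u|\,\omega_s\,\epsilon\sin\delta}{4v}.
\label{RNS}
\end{equation}

\section{Limits on different models}\label{limits}

\subsection{Limits on $\xi_1$ and $\xi_2$}\label{mainlimit}

The MICROSCOPE alloys are Pt/Rh in proportions 90/10 by mass and Ti/Al/V in proportions 90/6/4~\cite{microscope}. In atomic mass units,
\begin{eqnarray}
\bar m_{\rm Pt}&=&0.9\cdot195.08+0.1\cdot102.91=185.9 ,\nonumber\\
\bar m_{\rm Ti}&=&0.9\cdot47.87+0.06\cdot26.98+0.04\cdot50.94=46.7 .
\end{eqnarray}
The difference is $129.6$~GeV. The orbital frequency, $0.16818$~mHz, gives $v=(GM_\oplus\omega)^{1/3}=7.50$~km/s. Eq.~(\ref{eta}) then becomes
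\begin{equation}
\eta=-2.12\cdot10^{-13}\,\mathcal G\,\xi_1 .
\label{etanum}
\end{equation}
The measured value is $\eta=[-1.5\pm2.3\,({\rm stat})\pm1.5\,({\rm syst})]\cdot10^{-15}$~\cite{microscope}. Adding the errors in quadrature, we obtain our main result, valid in every terrestrial frame:
\begin{equation}
\xi_1=0.007\pm0.013 ,\qquad -0.019<\xi_1<0.033 .
\label{main}
\end{equation}
Equivalently, $|\ell|<0.017\,L_P$. The uncertainty is 160 times smaller than in Ref.~\cite{slow}, and about 18 and 60 times smaller than the two in Eq.~(\ref{previous}). The upper limit on $|\xi_1|$ improves from about $1.7$ to $0.033$.

We turn to GP-B. Two rotors spun in each sense~\cite{gpb}, so our signal partly cancels in the published four-rotor average. We must use the individual drift rates, whose residuals are listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{ccc}
\hline\hline
Rotor & North--south & West--east\\
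\hline
1 & $17.5\pm31.7$ & $-2.1\pm24.6$\\
2 & $-100.9\pm64.1$ & $23.1\pm29.7$\\
3 & $-4.4\pm43.2$ & $14.2\pm12.1$\\
4 & $17.4\pm33.2$ & $-10.1\pm11.4$\\
\hline\hline
\end{tabular}
\caption{Measured drift minus the general-relativistic prediction, in mas/yr, from Table II of Ref.~\cite{gpb}.}
\label{tab}
\end{table}

Write the residuals as $r_k\pm e_k$ and the senses of rotation as $\varsigma_k=\pm1$. Treating the errors as independent, we form
\begin{equation}
\hat R=\frac{\sum_k\varsigma_kr_k/e_k^2}{\sum_k1/e_k^2}.
\end{equation}
Its standard error is $19.3$~mas/yr north--south and $7.6$~mas/yr west--east. Whatever the signs $\varsigma_k$, $|\hat R|$ is at most $22.5$ and $11.9$~mas/yr respectively. Every rotor spun faster than 60~Hz~\cite{gpblong}. The drift predicted for a 60~Hz rotor must therefore satisfy
\begin{equation}
|R_{NS}|<61~\text{mas/yr},\qquad|R_{WE}|<27~\text{mas/yr}.
\label{Rlim}
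\end{equation}

For SiO$_2$ we have $\bar m=20.17$~GeV and $\bar u=2.48\cdot10^{-10}\,\xi_1$~m/s. For the GP-B orbit $v=7.53$~km/s and $\epsilon=0.068$. At 60~Hz, Eq.~(\ref{RNS}) gives $|R_{NS}|=4.0\cdot10^2\,|\xi_1|$~mas/yr, and so\footnote{The gyroscope limits involve more idealization than Eq.~(\ref{main}). A mean angle $\chi$ between the star and the orbital plane would change Eq.~(\ref{RNS}) by the fraction $\chi/1.1^\circ$. A frozen anisotropy of order $10^{-4}$ in the zero-point motion of the glass would add a comparable torque, also proportional to $\xi_1$. It could hide the signal only by cancelling it in each rotor.}
\begin{equation}
|\xi_1|<0.16\qquad\text{(GP-B, Earth-fixed frame).}
\label{gpbearth}
\end{equation}

The $\xi_2$ term gives the body an anomalous velocity $\xi_2\bar m\vec V/M_P$. Repeating the steps that led to Eq.~(\ref{eta}), we find that MICROSCOPE measures the combination $\xi_1+2v\xi_2=\xi_1+5\cdot10^{-5}\,\xi_2$. For $\xi_1=0$ this gives
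\begin{equation}
|\xi_2|<7\cdot10^2 ,
\end{equation}
compared with $|\xi_2|\lesssim4\cdot10^9$ in Ref.~\cite{slow}. The mechanism behind this $\xi_2$ limit is that of Refs.~\cite{wagner,hohmann}; we have only evaluated it with atoms as carriers.

The $\xi_2$ term exerts no torque, because $\sum_i(\vec q_i+m_i\vec V)\times\vec q_i$ averages to zero. Eq.~(\ref{gpbearth}) therefore survives even if the two terms cancel in free fall.

\subsection{Relevance for the caesium--rubidium discrepancy}\label{alpha}

The value $\xi_1=1.20$ would give $\eta=-2.6\cdot10^{-13}$, about 90 times the MICROSCOPE uncertainty. In the Earth-fixed frame it would also make each GP-B rotor drift by more than 470~mas/yr. Neither effect is seen.

We can also bound the largest possible shift of $\alpha$. While the two arms of an interferometer differ in momentum by $K$ along a direction $\hat k$, the linear term changes their energy difference by
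\begin{equation}
u\left(|m\vec V+K\hat k|-|m\vec V|\right)=uK\,\bar n_k .
\label{doppler}
\end{equation}
Here $\bar n_k$ is the mean of $\hat k\cdot\vec n$ along the segment joining the two momenta. The measured velocity is thus offset by $u\bar n_k$.

A recoil experiment extracts $h/m$ from the difference $\Delta v$ between two such velocities, and $\alpha^2\propto h/m$. Since $|\bar n_k|\leq1$,
\begin{equation}
\left|\frac{\delta\alpha}{\alpha}\right|=\frac{|u|\,|\bar n_k'-\bar n_k|}{2\Delta v}\leq\frac{|u|}{\Delta v}.
\label{dalpha}
\end{equation}
For caesium $\Delta v\simeq1.8$~m/s~\cite{parker}, so the shift is at most $9\cdot10^{-10}|\xi_1|$. This agrees with the size of the shift computed in Ref.~\cite{iruv}. For rubidium $\Delta v\simeq6$~m/s~\cite{morel}, and the shift is at most $2\cdot10^{-10}|\xi_1|$.

By Eq.~(\ref{main}), the two shifts together are below $4\cdot10^{-11}$. The observed relative discrepancy is $1.2\cdot10^{-9}$. Within the model (\ref{H}), the linear term accounts for at most about 3\% of it.

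\subsection{Relevance for other scenarios}

Ref.~\cite{slow} points out that compositeness could alter the dependence of the effect on the atomic mass. Our two probes are complementary in this respect. Suppose that
\begin{equation}
u_a=\frac{\xi_1^{\rm Cs}\,m_{\rm Cs}}{2M_P}\left(\frac{m_a}{m_{\rm Cs}}\right)^\gamma
\end{equation}
for some real $\gamma$. Universality corresponds to $\gamma=1$, and random averaging over partons suggests $\gamma=1/2$. Our formulas hold with $\bar m=m_{\rm Cs}\sum_af_a(m_a/m_{\rm Cs})^\gamma$.

Platinum is heavier than caesium and dominates its alloy, while the components of the titanium alloy are all lighter than caesium. The difference $\bar m_{\rm Pt}-\bar m_{\rm Ti}$ consequently increases with $\gamma$ for $\gamma\geq0$. At $\gamma=1/2$ it is 78 atomic mass units, so MICROSCOPE gives $|\xi_1^{\rm Cs}|<0.06$ for all $\gamma\geq1/2$.

Silicon and oxygen are both lighter than caesium, so $\bar m$ for quartz decreases with $\gamma$. At $\gamma=1/2$ it is 53 atomic mass units, so GP-B gives $|\xi_1^{\rm Cs}|<0.07$ for all $\gamma\leq1/2$. In the Earth-fixed frame, therefore,
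\begin{equation}
|\xi_1^{\rm Cs}|<0.07\qquad\text{for every exponent }\gamma .
\label{anygamma}
\end{equation}
No power-law dependence on the mass rescues the proposed explanation of the discrepancy in that frame.

The case $\gamma=-1$ is the relation $E^2=m^2+p^2+2\lambda p$ of Carmona and Cort\'es~\cite{carmona}, for which $u_a=\lambda/m_a$. The sums $\sum_af_a/m_a$ for the two alloys differ by $1.74\cdot10^{-11}~\text{eV}^{-1}$. With atoms as carriers and a terrestrial frame, $\eta=7.0\cdot10^{-7}\,\lambda/\text{eV}$, which gives
\begin{equation}
|\lambda|<1.0\cdot10^{-8}~\text{eV}.
\end{equation}
Ref.~\cite{slow} obtains a few times $10^{-6}$~eV from atoms and quotes $10^{-7}$~eV from electrons.

\subsection{Strategies for improving the limits}

A successor to MICROSCOPE with a precision of $10^{-17}$, as envisaged in Ref.~\cite{microscope}, would measure $\xi_1$ to $5\cdot10^{-5}$. Eq.~(\ref{eta}) favours test masses with very different atomic weights. The GP-B limits could be sharpened with existing data, by fitting Eq.~(\ref{prec}) with the actual spin vector of each rotor.

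\section{Moving frames, constituents and other relativistic issues}\label{frames}

\subsection{Frames that move with respect to the Earth}

A frame attached to the Earth allows a direct comparison with the cold-atom bounds, but it is not a natural choice for quantum gravity. We now consider any inertial frame relative to which the Earth's speed $w$ stays above 20~km/s. This includes the rest frames of the Sun, the Galaxy and the cosmic microwave background (CMB).

Eq.~(\ref{eta}) still holds, with $\mathcal G=\langle\vec n\cdot\hat t\rangle$. The harmonics neglected in Eq.~(\ref{fit}) are now of relative order $(v/w)^9$. During one orbit, $\vec V=\vec w+v\hat t$ runs around the edge of a disc $D$ in velocity space. This disc has centre $\vec w$ and radius $v$, and $\hat t$ is the outward normal to its edge.

The divergence of $\vec n$ within the plane of $D$ is $[1+(\vec n\cdot\hat h)^2]/V\geq1/V$. The mean of $V^2$ over $D$ is $w^2+v^2/2$. The divergence theorem and Jensen's inequality give
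\begin{equation}
\mathcal G=\frac{1}{2\pi v}\oint_{\partial D}\vec n\cdot\hat t\;dl\;\geq\;\frac{1}{2\pi v}\int_D\frac{d^2V}{V}\;\geq\;\frac{v}{\sqrt{4w^2+2v^2}} .
\end{equation}
There is thus no direction in which MICROSCOPE is blind. If $w_{\max}$ is the largest value of $w$ during the year,
\begin{equation}
|\xi_1|<0.033\,\sqrt{2+4w_{\max}^2/v^2}.
\label{anyframe}
\end{equation}
This gives $|\xi_1|<0.3$ for the frame of the Sun and $|\xi_1|<3.6$ for the CMB frame.

Recoil experiments lose much more sensitivity in these frames. The derivative of $\hat k\cdot\vec n$ with respect to $\vec V$ is at most $1/V$ in magnitude, so Eq.~(\ref{dalpha}) gives $|\delta\alpha/\alpha|\leq|u|/(2V)$. In the CMB frame they therefore reach only $|\xi_1|\sim10^5$.

For a laboratory $V\geq w_{\min}-0.5$~km/s, and the Earth's orbital motion gives $w_{\max}\leq w_{\min}+61$~km/s. We combine these inequalities with Eq.~(\ref{anyframe}). The worst case is $w_{\min}=20$~km/s, where $|\delta\alpha/\alpha|<3\cdot10^{-14}$. None of these frames allows the linear term to explain the discrepancy.

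For the CMB frame GP-B is the stronger probe. The Sun moves relative to the CMB at $369.8$~km/s, towards right ascension $167.94^\circ$ and declination $-6.94^\circ$~\cite{planck}. IM~Pegasi has right ascension $343.26^\circ$. Along the line of sight to the star and the east and north directions on the sky, the solar velocity has components
\begin{equation}
(V_s,V_E,V_N)=(-363.1,\,-30.0,\,63.2)~\text{km/s}.
\end{equation}
By Eq.~(\ref{prec}), the west--east drift is
\begin{equation}
|R_{WE}|=\frac{|\bar u|\,\omega_s}{2}\,\frac{|V_sV_N|}{V^3}.
\end{equation}
For the solar velocity this equals $138\,|\xi_1|$~mas/yr at 60~Hz.

The satellite's own velocity averages out over an orbit, up to relative terms of order $v^2/w^2$. The Earth's orbital velocity is at most $30.3$~km/s. Its north component is at most $16.2$~km/s, because the north direction at the star is $32.3^\circ$ from the ecliptic pole. Throughout the year, then,
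\begin{equation}
V_N\geq47.0~\text{km/s},\qquad V\leq400.1~\text{km/s},\qquad|V_s|/V\geq\cos(10.9^\circ+4.7^\circ).
\end{equation}
The drift never changes sign and always exceeds $85\,|\xi_1|$~mas/yr. Reading the published rates as weighted means of the drift over the mission, we obtain from Eq.~(\ref{Rlim})
\begin{equation}
|\xi_1|<0.32\qquad\text{(GP-B, CMB frame).}
\label{cmb}
\end{equation}
GP-B has been used before to constrain Lorentz violation in the gravitational sector~\cite{bailey} and rotation-dependent violations of the equivalence principle~\cite{ni}. We are not aware of an earlier application to Eq.~(\ref{mdr}).

\subsection{Nucleons as carriers}

One might instead assign the linear term to the nucleons, with mass $m_n$ and anomalous speed $u_n$. Their internal momenta $\vec q$ are much larger than $m_n\vec V$. In a state of definite parity,
\begin{equation}
u_n\langle|\vec q+m_n\vec V|\rangle\simeq u_n\langle q\rangle+\frac{u_nm_n^2}{2}\left\langle\frac{V^2-(\vec V\cdot\hat q)^2}{q}\right\rangle .
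\end{equation}
The energy of the atom then has no term linear in its momentum. Neither the recoil limits nor the limits derived above apply, and there is no appreciable shift of $\alpha$.

The last term does split nuclear levels according to their orientation. Sudarsky, Urrutia and Vucetich~\cite{sudarsky} used such splittings to constrain other terms motivated by loop quantum gravity, and the same method gives an estimate for $\xi_1$.

For one valence nucleon the radial and angular averages factorize. The anisotropic term is then equivalent to the standard perturbation $-c_{jk}q_jq_k/m_n$, with
\begin{equation}
c_{jk}=\frac{u_nm_n^3}{2}\,\frac{\langle1/q\rangle}{\langle q^2\rangle}\,V_jV_k .
\end{equation}
A $^{21}$Ne comagnetometer gave $c_{XX}-c_{YY}=(1.4\pm1.7)\cdot10^{-29}$ for the neutron~\cite{neon}. That value uses equatorial axes and the Schmidt model with $\langle q^2\rangle/(2m_n)=5$~MeV.

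For the CMB frame $V_X^2-V_Y^2=1.37\cdot10^{-6}$. Using $\langle1/q\rangle\geq\langle q^2\rangle^{-1/2}$, the same model predicts $|c_{XX}-c_{YY}|\gtrsim2.4\cdot10^{-23}|\xi_1|$. This implies $|\xi_1|\lesssim2\cdot10^{-6}$ for the neutron. The Schmidt model is crude for $^{21}$Ne, so we regard this only as an order-of-magnitude estimate, $|\xi_1|\lesssim10^{-5}$.

\subsection{Velocity and momentum conservation}

We have used the velocity $\partial E/\partial\vec p$, as does Ref.~\cite{iruv}, whereas Ref.~\cite{slow} also considers $\vec p/E$. The former is the velocity of a wave packet with phase $\vec p\cdot\vec x-Et$. By Eq.~(\ref{doppler}), the recoil signal is itself the Doppler shift due to the anomalous velocity $u\vec n$. In ordinary wave mechanics, the recoil signal and our signals have a single origin.

We have also used ordinary momentum conservation, on which the quoted cold-atom bounds rest as well. Our limits do not cover theories with a deformed composition of momenta. Nor do they cover theories in which every apparatus drags the preferred frame with it, or in which the effect disappears when an atom forms a chemical bond.

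\section{Closing remarks}

An anomalous velocity of individual atoms is inherited by any solid that moves much faster than its atoms vibrate. Published satellite results then constrain the linear term well beyond the Planck scale. In terrestrial frames the limit is Eq.~(\ref{main}), and in the CMB frame it is Eq.~(\ref{cmb}). A soft-IR/UV-mixing explanation of the caesium--rubidium discrepancy would have to depart from the model (\ref{H}), for example by distinguishing free atoms from bound ones. Cold-atom experiments remain the appropriate test of such theories.

\end{document}
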